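\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The spectral radius on surface groups]
{An almost exact formula for the spectral radius of random walks on surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectral radius of the simple random walk on the genus $2$
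surface group is $0.6628122843709375\dots$ The best previous bounds, due to
Gou\"ezel and Nagnibeda, left an interval of length $4\cdot 10^{-5}$. In every
genus $g\geq 2$, we give an explicit algebraic number which is smaller than the
spectral radius, by at most $(4g-1)^{-2g(4g-3)}$. We also prove that, in any
non-elementary hyperbolic group, the spectral radius can be computed in time
polynomial in the number of digits.
\end{abstract}

\maketitle

\section{Main results}

Fix a group $\Gamma$ with identity $e$ and a finite symmetric generating set
$S$. Write $A$ for the adjacency operator of the Cayley graph, acting on real
functions in $\ell^2(\Gamma)$. The simple random walk returns to $e$ at time
$2n$ with probability $\rho^{2n+o(n)}$, where
\[
  \rho=\frac{\norm{A}}{\abs S}
  =\frac1{\abs S}\sup_{\norm u=1}\langle Au,u\rangle
\]
is its \emph{spectral radius}. Kesten~\cite{kesten} computed $\rho$ for free
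groups, and showed that $\rho\geq 2\sqrt{\abs S-1}/\abs S$ in general. Few
values are known for nonamenable groups that are not built from trees. The
standard test case is the surface group
\[
  \Gamma_g=\langle a_1,b_1,\dotsc,a_g,b_g \mid
  [a_1,b_1]\dotsm[a_g,b_g]\rangle,\qquad g\geq 2,
\]
where $S$ consists of the $2g$ generators and their inverses.

\begin{thm}
\label{thm:genus2}
The spectral radius of $\Gamma_2$ satisfies
\[
  0.66281228437093753<\rho<0.66281228437093755.
\]
\end{thm}

The best lower bound so far was $\rho\geq 0.662772$. Gou\"ezel~\cite{gouezel}
obtained it by optimizing a test function over about nine million types of
vertices, improving on Bartholdi's count of cactus trees~\cite{bartholdi}. The
best upper bound was Nagnibeda's $\rho\leq 0.662816$, see~\cite{nagnibeda}. It
comes from Gabber's lemma, and followed~\cite{bcch,zuk}. (The methods of
Gou\"ezel and Nagnibeda were later applied to triangle groups
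in~\cite{howarth}.) Theorem~\ref{thm:genus2} improves both bounds, and confirms
the value $0.662812\dots$ that Gou\"ezel predicted by a non-rigorous
extrapolation.

No large computation is involved. The theorem is a special case of the
following formula.

\begin{thm}
\label{thm:formula}
Let $g\geq2$ and $d=4g$. Define
\begin{equation}
\label{eq:Lambda}
  \Lambda(t)=\frac{d\,(t+t^{d-1})}{1+t^d}
  +\frac{(1-t^2)(1-t^d)(1-t^{2d-2})}{t\,(1-t^{d-2})(1+t^d)^2},
  \qquad
  \rho^*=\frac1d\min_{0<t<1}\Lambda(t).
\end{equation}
Then the spectral radius of $\Gamma_g$ satisfies
\[
  \rho^*<\rho\leq\rho^*+(d-1)^{-d(d-3)/2}.
\]
\end{thm}

The error term is $7^{-20}<1.26\cdot10^{-17}$ in genus $2$, and
$11^{-54}<10^{-56}$ in genus $3$. Since the first inequality is strict, the
algebraic number $\rho^*$ is never the exact answer. We do not obtain a closed
form for $\rho$ itself, nor do we decide whether it is algebraic. However, the
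remaining digits can be computed efficiently, in much greater generality.

\begin{thm}
\label{thm:algo}
Let $\Gamma$ be a non-elementary hyperbolic group, with a finite symmetric
generating set $S$. There are explicit semidefinite programs of size
$\exp(O(n))$, whose values $\rho_n$ satisfy
\[
  \rho_n-\exp(-\exp(\epsilon n))\leq\rho\leq\rho_n
\]
for some $\epsilon>0$ and all large $n$. Moreover, $\rho$ can be computed to
within $2^{-k}$ in time polynomial in $k$.
\end{thm}

Here, the constants depend on $(\Gamma,S)$. For comparison, the bounds computed
in~\cite{gouezel} from more and more refined types are not expected there to
converge to $\rho$. It is known that $\rho$ is a computable number in
hyperbolic groups, for instance as a consequence of the rapid decay property,
see~\cite{goldbring} (and~\cite{bodart} for related computability questions).
The point of Theorem~\ref{thm:algo} is the speed of convergence.

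\medskip

The idea behind Theorem~\ref{thm:formula} is easiest to see in a tree of degree
$q+1$. Write $x\to y$ if $y$ is a neighbor of $x$ and is farther from the root
$e$. For $0<t<1$,
\[
  \langle (qt+t^{-1}-A)u,u\rangle
  =(t^{-1}-t)\,u(e)^2+t^{-1}\sum_{x\to y}\bigl(u(y)-t\,u(x)\bigr)^2 .
\]
The right hand side is nonnegative, so $\norm A\leq qt+t^{-1}$. On the other
hand, the function $u(x)=t^{\abs x}$ cancels all the squares but the first one,
and its norm blows up as $t$ increases to $q^{-1/2}$. This gives the opposite
inequality for $t=q^{-1/2}$. Hence $\norm A=\min_t(qt+t^{-1})$.

In a surface group, we write $\Lambda(t)-A$ as an alternating sum of quadratic
forms attached to polygons, edges and vertices. After regrouping, this is a sum
of squares up to a very small remainder. Bounding the remainder gives the upper
bound. On the function that cancels the squares, the remainder turns out to be
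negative, and this gives the lower bound.

The alternating sum is borrowed from Kikuchi's cluster variation
method~\cite{kikuchi}, where it serves as an approximation. It is an exact
formula for the inverse covariance of a decomposable Gaussian graphical
model~\cite{lauritzen}. Test functions at the edge of $\ell^2$ are the tool
of~\cite{gouezel}, and Gabber's lemma amounts to a sum of squares indexed by
edges. A lower bound in the form of a one-variable minimum, using one cycle
through each vertex, was given by Paschke~\cite{paschke}.

Section~\ref{sec:decomp} describes the decomposition.
Theorems~\ref{thm:genus2} and~\ref{thm:formula} are proved in
Section~\ref{sec:surface}. Theorem~\ref{thm:algo} is proved in
Section~\ref{sec:hyp}, which can be read independently.

\section{Decomposition along polygons}
\label{sec:decomp}

In this section and the next one, $\Gamma=\Gamma_g$ and
\[
  d=4g\geq8,\qquad q=d-1,\qquad m=d-2 .
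\]
We write $\abs x$ for the word length of $x$, and $\Sbb^k$ for the sphere of
radius $k$.

\subsection{Geometry of the Cayley graph}
\label{subsec:geom}

The Cayley graph is the $1$-skeleton of the tiling of the hyperbolic plane by
regular $d$-gons, with $d$ of them at each vertex. It is bipartite, so a
neighbor $w$ of $v$ is either a \emph{successor} ($\abs w=\abs v+1$) or a
\emph{predecessor} ($\abs w=\abs v-1$). We use two classical facts, which
underlie Cannon's description of the cone types (see~\cite{floyd}
or~\cite[Section 3.1]{gouezel}).
\begin{enumerate}
\item[(G1)] Each polygon $P$ has a unique vertex $z_0$ closest to $e$, called
  its \emph{base}. If $(z_j)_{j\in\Z/d\Z}$ are the vertices of $P$ in cyclic
  order, then $\abs{z_j}=\abs{z_0}+\abs j$ for $\abs j\leq d/2$. We call
  $z_{d/2}$ the \emph{top} of $P$.
\item[(G2)] A vertex $v\neq e$ has one or two predecessors. If there are two,
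  they are consecutive in the cyclic order around $v$.
\end{enumerate}
The successors of $v\neq e$ can therefore be listed in order as
$w_0,\dotsc,w_N$, where $N=N_v$ is $d-2$ if $v$ has one predecessor and $d-3$
if it has two. The polygons based at $v$ are the $N$ polygons lying between
consecutive successors. We say that $w_0$ and $w_N$ are the \emph{extreme}
successors of $v$, and that the other ones are \emph{inner} successors. If $w$
is extreme, then the edge $vw$ borders exactly one polygon that is not based at
$v$. In this polygon,
\begin{equation}
\label{eq:extreme}
  (v,w)=(z_j,z_{j+1})\quad\text{or}\quad(v,w)=(z_{-j},z_{-j-1}),
  \qquad\text{with }1\leq j\leq m/2 .
\end{equation}

\begin{lem}
\label{lem:geom}
\begin{enumerate}
\item In any polygon, a vertex $z_j$ with $2\leq\abs j<d/2$ has only one
  predecessor.
\item A vertex $y$ with $\abs y\geq2$ is of exactly one of the following kinds.
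  Either it is a vertex $z_j$ with $2\leq\abs j\leq d/2$ of some polygon, and
  this polygon is unique. Or it is an inner successor of some vertex, which is
  then its only predecessor.
\item Any vertex is equal to $z_1$ or $z_{-1}$ for at most two polygons.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume that $z_j$ has two predecessors, with $2\leq j<d/2$. Then it is the
top of the other polygon containing the edge $z_{j-1}z_j$. Around $z_{j-1}$,
the two neighbors on either side of $z_j$ are then both predecessors of
$z_{j-1}$. This contradicts (G2).

(2) and (3) The polygons containing $y$ and not based at $y$ are those along an
edge joining $y$ to a predecessor. Suppose that $y$ has two predecessors. There
are three such polygons. The middle one has top $y$, so $y$ is an extreme
successor of both predecessors. In the other two, $y=z_{\pm1}$ by (1). Suppose
now that $y$ has one predecessor $v$. There are two such polygons, and
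$y=z_{\pm1}$ in those that are based at $v$. Both are based at $v$ if $y$ is
inner (or if $v=e$), and exactly one is if $y$ is extreme.
\end{proof}

\subsection{Local quadratic forms}

Fix $t\in(0,1)$, and let
\[
  c_j=\frac{t^j+t^{d-j}}{1+t^d}\quad(0\leq j\leq d),\qquad
  f=c_1,\qquad r=\frac{c_2-f^2}{1-f^2}.
\]
Direct computations give
\begin{gather}
\label{eq:f}
  1-f^2=\frac{(1-t^2)(1-t^{2d-2})}{(1+t^d)^2},\qquad
  f-t=\frac{t^{m+1}(1-t^2)}{1+t^d},\\
\label{eq:r}
  r=\frac{t^m}{1+t^2+\dotsb+t^{2m}},\qquad
  1\pm r=\frac{(1\pm t^m)(1\mp t^d)}{1-t^{2d-2}}.
\end{gather}
It follows that the function in~\eqref{eq:Lambda} is
\begin{equation}
\label{eq:beta}
  \Lambda=df+\frac1\beta,\qquad\text{where}\quad
  \beta=\frac{f}{1-f^2}\cdot\frac{1-r}{1+r}.
\end{equation}

To a polygon $P$, we attach the positive definite form
\[
  Q_P(u)=b\sum_{j\in\Z/d\Z}\Bigl((t+t^{-1})u(z_j)^2-2u(z_j)u(z_{j+1})\Bigr),
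  \qquad b=\frac{t(1+t^d)}{(1-t^2)(1-t^d)}.
\]
One has $c_{j-1}+c_{j+1}=(t+t^{-1})c_j$ for $0<j<d$, and
\begin{equation}
\label{eq:b}
  b\,(t+t^{-1}-2f)=1,\qquad b=\frac{f}{(1-f^2)(1+r)}.
\end{equation}
Hence, the inverse of the matrix of $Q_P$ is
$C=(c_{\abs{i-j}})_{0\leq i,j<d}$.

For a set $K$ of vertices of $P$, let $Q_K(u)$ be the minimum of $Q_P$ over the
functions that agree with $u$ on $K$. The matrix of $Q_K$ is the inverse of the
restriction of $C$ to $K$. So, if we regard $C$ as a scalar product on linear
forms in $u$, then $Q_K$ is the sum of the squares of any orthonormal basis of
the linear forms in $u|_K$. For an oriented edge $vw$, let
\[
  \xi(v,w)=\frac{u(w)-f\,u(v)}{\sqrt{1-f^2}}.
\]
If $w,v,w'$ are consecutive on $P$, then the linear forms $u(v)$,
$\xi=\xi(v,w)$ and $\xi'=\xi(v,w')$ have norm $1$. The first one is orthogonal
to the other two, and the scalar product of $\xi$ and $\xi'$ is $r$. Therefore,
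\begin{equation}
\label{eq:marginals}
  Q_{\{v,w\}}(u)=u(v)^2+\xi^2,\qquad
  Q_{\{w,v,w'\}}(u)=u(v)^2+\xi^2+\frac{(\xi'-r\xi)^2}{1-r^2}.
\end{equation}

We can now define the terms of the decomposition. For a polygon $P$, let
\[
  D_P=Q_P-Q_{\{z_{-1},z_0,z_1\}}\geq0 .
\]
For a vertex $v$, write $\xi_j=\xi(v,w_j)$, where the $w_j$ are its successors
in order. Let
\[
  T_v(u)=\sum_{j=0}^{N-1}\frac{(\xi_{j+1}-r\xi_j)^2}{1-r^2}-\xi_N^2
  \quad\text{if }v\neq e,\qquad
  T_e(u)=u(e)^2+\sum_{j\in\Z/d\Z}\frac{(\xi_{j+1}-r\xi_j)^2}{1-r^2}.
\]

\begin{prop}
\label{prop:identity}
For any $u\in\ell^2(\Gamma)$,
\[
  \beta\,\langle(\Lambda(t)-A)u,u\rangle=\sum_PD_P(u)+\sum_vT_v(u).
\]
\end{prop}

\begin{proof}
Consider the absolutely convergent sum
\begin{equation}
\label{eq:alternating}
  \sum_PQ_P(u)-\sum_{\text{edges }\{v,w\}}Q_{\{v,w\}}(u)+\sum_vu(v)^2 .
\end{equation}
An edge $\{v,w\}$ belongs to two polygons. By~\eqref{eq:b}, the coefficient of
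$-2u(v)u(w)$ is thus $2b-f/(1-f^2)=\beta$. A vertex $v$ belongs to $d$ polygons
and $d$ edges, so the coefficient of $u(v)^2$ is
\[
  db(t+t^{-1})-\frac d{1-f^2}+1
  =d(1+2bf)-d\Bigl(1+\frac{f^2}{1-f^2}\Bigr)+1=df\beta+1=\beta\Lambda .
\]
This shows that~\eqref{eq:alternating} equals
$\beta\langle(\Lambda-A)u,u\rangle$.

Now assign each polygon to its base, and each edge to its endpoint closest to
$e$. A vertex $v\neq e$ receives $N_v$ polygons and $N_v+1$ edges, while $e$
receives $d$ of each. Write $Q_P=D_P+Q_{\{z_{-1},z_0,z_1\}}$ and
use~\eqref{eq:marginals}. The terms assigned to $v$, together with $u(v)^2$,
add up to $T_v(u)$ plus the sum of the $D_P(u)$ over the polygons based at $v$.
\end{proof}

To minimize these forms, we solve a three-term recurrence. For $0<\zeta<1$ and
$N\geq 2$, the solution of $y_{j-1}+y_{j+1}=(\zeta+\zeta^{-1})y_j$ with given
values $y_0$ and $y_N$ is
\[
  y_j=a_jy_0+a_{N-j}y_N,\qquad
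  a_j=a_j(\zeta,N)=\frac{\zeta^j-\zeta^{2N-j}}{1-\zeta^{2N}}.
\]
For $0<j<N$, one has $0<a_j\leq\zeta^j$ and
$a_j+a_{N-j}=(\zeta^j+\zeta^{N-j})/(1+\zeta^N)<1$.

\begin{lem}
\label{lem:min}
\begin{enumerate}
\item Define $h$ on the polygon $P$ by $h(z_0)=u(z_0)$ and
\begin{equation}
\label{eq:h}
  h(z_{j+1})=a_j(t,m)\,u(z_1)+a_{m-j}(t,m)\,u(z_{-1})\qquad(0\leq j\leq m).
\end{equation}
Then $D_P(u)=Q_P(u-h)\geq\frac{1-t}{1+t}\sum_{z\in P}(u(z)-h(z))^2$.
\item For $v\neq e$,
\begin{equation}
\label{eq:Tmin}
  T_v(u)\geq\frac{(\xi_N-r^N\xi_0)^2}{1-r^{2N}}-\xi_N^2
  =\frac{r^{2N}(\xi_0^2+\xi_N^2)-2r^N\xi_0\xi_N}{1-r^{2N}},
\end{equation}
with equality if $\xi_j=a_j(r,N)\xi_0+a_{N-j}(r,N)\xi_N$ for all $j$. In
particular, $T_v(u)\geq-r^N(\xi_0^2+\xi_N^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $h$ agrees with $u$ at $z_{-1},z_0,z_1$, and satisfies the
Euler--Lagrange equation of $Q_P$ at the other vertices. So it is the minimizer
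defining $Q_{\{z_{-1},z_0,z_1\}}(u)$, and $Q_P(u)=Q_P(h)+Q_P(u-h)$. The
smallest eigenvalue of $Q_P$ is $b(t+t^{-1}-2)\geq(1-t)/(1+t)$.

(2) Apply the Cauchy--Schwarz inequality to
$\xi_N-r^N\xi_0=\sum_{j=0}^{N-1}r^{N-1-j}(\xi_{j+1}-r\xi_j)$. Equality holds
when $\xi_j-r\xi_{j-1}=r(\xi_{j+1}-r\xi_j)$ for $0<j<N$, which is the
recurrence with $\zeta=r$. Finally,
$T_v(u)\geq(\xi_N-r^N\xi_0)^2-\xi_N^2\geq-2r^N\xi_0\xi_N$.
\end{proof}

\section{Application to surface groups}
\label{sec:surface}

\subsection{The upper bound}

The negative part of $T_v$ carries the factor $r^{N_v}$, which is already tiny.
We gain a little more by showing that the terms $D_P$ control most of $\xi_0$
and $\xi_N$.

\begin{prop}
\label{prop:upper}
If $0<t\leq2/5$, then
$\norm A\leq\Lambda(t)+2.05\,t^{d(d-3)-1}(1+t^2)^{-3}$.
\end{prop}

\begin{proof}
In this range, $r\leq t^6<1/200$ and $t\leq f\leq1/2$. For a polygon $P$ and
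$1\leq j\leq m/2$, let
\[
  X_j(u)=\xi(z_j,z_{j+1})^2+\xi(z_{-j},z_{-j-1})^2 .
\]
Let $\epsilon_1=r^{d-3}$, and $\epsilon_j=r^{d-2}$ for $j\geq2$. We bound $T_v$
from below by Lemma~\ref{lem:min}(2), and charge the two resulting terms to the
polygons given by~\eqref{eq:extreme}. If $v=z_{\pm j}$ there, then
$r^{N_v}\leq\epsilon_j$ by Lemma~\ref{lem:geom}(1). As $T_e\geq0$,
Proposition~\ref{prop:identity} gives
\begin{equation}
\label{eq:charged}
  \beta\langle(\Lambda-A)u,u\rangle
  \geq\sum_P\Bigl(D_P(u)-\sum_{j=1}^{m/2}\epsilon_jX_j(u)\Bigr).
\end{equation}

Fix $P$, and define $h$ by~\eqref{eq:h}. We have
$X_j(u)\leq1.01\,X_j(h)+101\,X_j(u-h)$. The inequality
$(y-fx)^2\leq(1+f)(y^2+fx^2)$ gives
\[
  \sum_jX_j(u-h)\leq\frac2{1-f}\sum_{z\in P}(u(z)-h(z))^2
  \leq4\sum_{z\in P}(u(z)-h(z))^2 .
\]
Since $404\,r^{d-3}<3/7\leq(1-t)/(1+t)$, Lemma~\ref{lem:min}(1) shows that
$D_P(u)$ absorbs the contribution of $u-h$. So the term of $P$
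in~\eqref{eq:charged} is at least $-1.01\sum_j\epsilon_jX_j(h)$.

By~\eqref{eq:h},
\[
  h(z_{j+1})-f\,h(z_j)
  =\frac{1-t^2}{1-t^{2m}}\Bigl(t^{m-j}u(z_{-1})-t^{2m-j}u(z_1)\Bigr)
  -(f-t)\,h(z_j).
\]
This is a linear combination of $u(z_1)$ and $u(z_{-1})$. By~\eqref{eq:f}, the
absolute values of its two coefficients add up to at most
\[
  (1-t^2)\Bigl(\frac{t^{m-j}}{1-t^m}+t^{m+1}\Bigr)
  \leq t^{m-j}\bigl((1-t^2+t^m)+(t^2-t^4)\bigr)\leq t^{m-j}.
\]
On the other side of $P$, the two coefficients are exchanged. Consequently,
\[
  (1-f^2)X_j(h)\leq t^{2(m-j)}\bigl(u(z_1)^2+u(z_{-1})^2\bigr).
\]
Moreover, $r\leq t^m/(1+t^2)$ and $(1+t^2)^2(1-t^2)\geq1$, so that
\[
  \sum_{j=1}^{m/2}\epsilon_jt^{2(m-j)}
  \leq r^{d-3}\Bigl(t^{2m-2}+\frac{r\,t^m}{1-t^2}\Bigr)
  \leq\frac{r^{d-3}t^{2m-2}}{1-t^2}
  \leq\frac{t^{d(d-3)}}{(1+t^2)^3}.
\]
Summing over $P$ with Lemma~\ref{lem:geom}(3), we obtain
\[
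  \beta(1-f^2)\langle(\Lambda-A)u,u\rangle
  \geq-2.02\,\frac{t^{d(d-3)}}{(1+t^2)^3}\norm u^2 .
\]
As $\beta(1-f^2)=f(1-r)/(1+r)\geq0.99\,t$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:formula}]
Let $t_0=\sqrt{q/(q^2-1)}<2/5$. We first check that $\Lambda$ attains its
minimum in $(0,t_0]$. The function $r$ is increasing in $t$ by~\eqref{eq:r}. So
is $f$, since it equals $\cosh((d/2-1)\theta)/\cosh(d\theta/2)$ for
$t=\exp(-\theta)$. Let $\sigma$ be the value of $(1+r)/(1-r)$ at $t_0$. For
$t\geq t_0$, formula~\eqref{eq:beta} gives
\[
  \Lambda(t)\geq(d-\sigma)f+\sigma/f,
\]
with equality at $t_0$. As $r(t_0)\leq t_0^6\leq(q-1)^{-3}$ and $q\geq7$,
\[
  \sigma\leq1+\frac2{(q-1)^3-1}\leq1+\frac1{q^2+q-1}=\frac{d\,t_0^2}{1+t_0^2}.
\]
This means that $\sigma/(d-\sigma)\leq t_0^2$. Hence $(d-\sigma)f+\sigma/f$ is
increasing for $f\geq t_0$, and $\Lambda(t)\geq\Lambda(t_0)$ for $t\geq t_0$.
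Since $\Lambda$ tends to infinity at $0$, the claim is proved.

Apply Proposition~\ref{prop:upper} at a minimizer in $(0,t_0]$. The error term
is increasing in $t$, so we may evaluate it at $t_0$. We have
$t_0^2=q^{-1}(1+1/(q^2-1))$ and $d(d-3)-1\leq q^2-1$. Therefore,
\[
  d\rho-d\rho^*\leq2.05\exp(1/2)\,\sqrt q\,(q/d)^3\,q^{-d(d-3)/2}
  \leq3.4\sqrt q\,(q/d)^3\,q^{-d(d-3)/2}.
\]
Finally, $3.4\sqrt q\,(q/d)^3\leq d$. Indeed, the left hand side is less than
$6.1$ for $d=8$, and $3.4\sqrt q\leq d$ for $d\geq12$.
\end{proof}

\subsection{The lower bound}

For $0<t\leq1/2$, we construct a function $u=u_t$ that realizes all the minima
in Lemma~\ref{lem:min}. Let $u(e)=1$, and $u=f$ on $\Sbb^1$. On each subsequent
sphere, there are two kinds of vertices, by Lemma~\ref{lem:geom}(2). We first
treat the vertices $z_j$ with $\abs j\geq2$, which include all extreme
successors. There, we define $u$ by the right hand side of~\eqref{eq:h}. Then,
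at an inner successor $w_j$ of a vertex $v$, we let
\begin{equation}
\label{eq:inner}
  u(w_j)=(1-a_j-a_{N-j})\,f\,u(v)+a_j\,u(w_0)+a_{N-j}\,u(w_N),
  \qquad a_i=a_i(r,N_v).
\end{equation}
The function $u$ is positive. By construction, $D_P(u)=0$ for all $P$, equality
holds in~\eqref{eq:Tmin} for all $v\neq e$, and $T_e(u)=1$.

\begin{lem}
\label{lem:harnack}
If $w$ is a successor of $v$, then $f\leq u(w)/u(v)\leq3/2$. If $v\neq e$ and
$w$ is extreme, then $u(w)/u(v)\geq f+t^{m+1}/6$.
\end{lem}

\begin{proof}
We use induction on $\abs w$, the case $v=e$ being clear. For an inner
successor, \eqref{eq:inner} expresses the ratio as a convex combination of $f$
and of the ratios for $w_0$ and $w_N$. So it suffices to consider an extreme
successor. By~\eqref{eq:extreme} and symmetry, we can assume that
$(v,w)=(z_j,z_{j+1})$ with $1\leq j\leq m/2$.

By the induction hypothesis, $\gamma=u(z_{-1})/u(z_1)$ belongs to
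$[2t/3,3/(2t)]$. By~\eqref{eq:h}, the sequence $(u(z_{i+1}))_{0\leq i\leq m}$
is proportional to $t^i+\gamma't^{m-i}$, where
$\gamma'=(\gamma-t^m)/(1-t^m\gamma)$. Hence
\[
  \frac{u(w)}{u(v)}=\phi(\mu),\qquad\text{where}\quad
  \phi(\mu)=t\,\frac{1+\mu}{1+t^2\mu},\qquad\mu=\gamma't^{m-2j}.
\]
The function $\phi$ is increasing, and $\phi(t^m)=f$.

Since $t\leq1/2$ and $m\geq6$, we have
$\gamma'\geq\frac43t^2-\frac1{16}t^2\geq\frac54t^2$. Thus
$\mu\geq\frac54t^m$, and
\[
  \phi(\mu)-f\geq
  \frac{t(1-t^2)\,t^m/4}{(1+t^d)(1+\frac54t^d)}\geq\frac{t^{m+1}}6 .
\]
In the other direction, $\phi(\mu)\leq\frac32$ is equivalent to
$t\mu(1-\frac32t)\leq\frac32-t$. This holds because
$t\mu\leq t\gamma'\leq\frac32(1-\frac32t^5)^{-1}$ and
\[
  \tfrac32\bigl(1-\tfrac32t\bigr)\leq\tfrac32-t-\tfrac94t^5
  \leq\bigl(\tfrac32-t\bigr)\bigl(1-\tfrac32t^5\bigr).\qedhere
\]
\end{proof}

For $v\neq e$, the lemma shows that $\sqrt{1-f^2}\,\xi_0$ and
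$\sqrt{1-f^2}\,\xi_N$ lie between $t^{m+1}u(v)/6$ and $3u(v)/2$. As
$r^N\leq t^{5m}$, we get
$r^N(\xi_0^2+\xi_N^2)\leq18\,t^{4m-1}\xi_0\xi_N\leq\xi_0\xi_N$. The equality
case of~\eqref{eq:Tmin} then yields
\begin{equation}
\label{eq:negative}
  T_v(u)\leq-r^N\xi_0\xi_N\leq-\eta\,u(v)^2,
  \qquad\text{where}\quad\eta=r^mt^{2m+2}/36>0 .
\end{equation}

It remains to choose $t$ so that $u_t$ is at the edge of $\ell^2$. Let
\[
  \pi(t)=\limsup_{k\to\infty}\frac1k\log\sum_{x\in\Sbb^k}u_t(x)^2 .
\]
This number is finite, by Lemma~\ref{lem:harnack}.

\begin{lem}
\label{lem:critical}
There exists $t\in(0,1/2]$ such that $\pi(t)=0$.
\end{lem}

\begin{proof}
The rules~\eqref{eq:h} and~\eqref{eq:inner} involve finitely many coefficients,
which are positive continuous functions of $t$. By induction, $u_t(x)$ is a
polynomial of degree at most $2\abs x$ in these quantities and in $f$, with
nonnegative coefficients independent of $t$. If each quantity is multiplied by
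a factor in $[\exp(-\delta),\exp(\delta)]$, then $\pi$ changes by at most
$4\delta$. So $\pi$ is continuous.

Every vertex other than $e$ has at least $d-4\geq4$ inner successors, and they
have no other predecessor. Hence $\abs{\Sbb^k}\geq4^k$. As
$u_t(x)\geq t^{\abs x}$ by Lemma~\ref{lem:harnack}, we get $\pi(1/2)\geq0$.

On the other hand, $u_t(x)\leq(2t)^{\abs x}$ by induction. Indeed,
\eqref{eq:h} gives $u(z_{j+1})\leq2t^j\max(u(z_1),u(z_{-1}))$ for
$1\leq j\leq m/2$, and~\eqref{eq:inner} is a convex combination in which
$f\leq2t$. Thus $\pi(t)\leq\log(4dt^2)$, which is negative for small $t$. We
conclude with the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:formula}]
Take $t$ as in Lemma~\ref{lem:critical}, and $u=u_t$. For $\alpha\in[1/2,1)$
and $k\geq1$, let $\chi(x)=\alpha^{\abs{\abs x-k}}$ and $U=\chi u$. As
$\pi(t)=0$, the function $U$ belongs to $\ell^2(\Gamma)$.

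Let $R_v$ be the sum of $T_v$ and of the forms $D_P$ for $P$ based at $v$. This
quadratic form only involves the vertices $y$ of these polygons, and its
coefficients are bounded uniformly in $v$. For such a vertex $y$, we have
$u(y)\leq(3/2)^{d/2}u(v)$ and $\chi(y)=\chi(v)(1+O(1-\alpha))$. Therefore,
\[
  R_v(U)\leq\chi(v)^2R_v(u)+C_0(1-\alpha)U(v)^2,
\]
where $C_0$ does not depend on $v$, $\alpha$ or $k$. Fix $\alpha$ with
$C_0(1-\alpha)\leq\eta/2$. Recall that $R_e(u)=1$, and that
$R_v(u)\leq-\eta u(v)^2$ for $v\neq e$ by~\eqref{eq:negative}.
Proposition~\ref{prop:identity} gives
\[
  \beta\langle(\Lambda(t)-A)U,U\rangle=\sum_vR_v(U)
  \leq(1+\eta)\alpha^{2k}-\frac\eta2\sum_{x\in\Sbb^k}u(x)^2 .
\]
Since $\pi(t)=0$, the right hand side is negative for some $k$. Hence
$d\rho=\norm A>\Lambda(t)\geq d\rho^*$.
\end{proof}

\subsection{Numerical values}

\begin{proof}[Proof of Theorem~\ref{thm:genus2}]
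Let $d=8$. In the variable $s=t^2+t^{-2}\in(2,\infty)$,
formula~\eqref{eq:Lambda} becomes
\[
  \Lambda=\frac{\sqrt{s+2}}{s+1}
  \Bigl(s+7+\frac7{s^2-2}-\frac{2(s-1)}{(s^2-2)^2}\Bigr),
  \qquad
  \frac{\partial\Lambda}{\partial s}
  =\frac{p(s)}{2\sqrt{s+2}\,(s+1)^2(s^2-2)^3},
\]
where
\[
  p(s)=s^8-4s^7-23s^6-11s^5+23s^4+4s^3+14s^2+100s+80 .
\]
By Descartes' rule of signs, $p$ has at most two positive roots. As $p(0)>0$
and $p(2)=-1344$, it has exactly one root $s_*$ in $(2,\infty)$, and the
minimum of $\Lambda$ is attained there.

Let $s_1=7.29669146$. One finds $-0.008<p(s_1)<0<p(s_1+10^{-8})$. On
$[s_1,s_1+10^{-8}]$, the polynomial $p$ is increasing and the denominator of
$\partial\Lambda/\partial s$ exceeds $5\cdot10^7$. So $s_*$ lies in this
interval, and $\min\Lambda$ is within $2\cdot10^{-18}$ of the value of
$\Lambda$ at $s_1$. This value is
\begin{align*}
  &\frac{\sqrt{9.29669146}}{8.29669146}\times14.428502755448037496888\dots\\
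  &\qquad=3.049047631638443263235\ldots\times1.739067051608550174636\dots\\
  &\qquad=5.3024982749675002927\dots
\end{align*}
Dividing by $8$, we get
\[
  0.6628122843709375363<\rho^*<0.6628122843709375367 .
\]
Since $7^{-20}<1.26\cdot10^{-17}$, Theorem~\ref{thm:formula} concludes the
proof.
\end{proof}

\begin{rmk}
In genus $3$, the bounds given in~\cite{gouezel} are
$0.5527735593\leq\rho\leq0.552792$, and it is left open there which one is
closer to the truth. Minimizing~\eqref{eq:Lambda} numerically for $d=12$ gives
$0.552773634\dots$, so the lower one is.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:formula} also gives the exact order of the gap with Kesten's
bound:
\[
  \rho-\frac{\sqrt{4g-1}}{2g}\sim2\,(4g-1)^{-(4g-1)/2}
  \qquad\text{as }g\to\infty .
\]
Indeed, \eqref{eq:beta} can be written as
\[
  \Lambda-2\sqrt q=\frac{(\sqrt q\,f-1)^2}f+\frac{1-f^2}f\cdot\frac{2r}{1-r}.
\]
At $t=q^{-1/2}$, the second term is equivalent to $2q^{(3-d)/2}$ and the first
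one is negligible in comparison. At a minimizer $t\leq t_0$, the first term is
therefore $O(q^{(3-d)/2})$. This forces $\sqrt q\,t=1+o(1/d)$, so the second
term is again equivalent to $2q^{(3-d)/2}$.
\end{rmk}

\section{An algorithm for hyperbolic groups}
\label{sec:hyp}

In this section, $\Gamma$ is a non-elementary hyperbolic group and $B_n$ is the
ball of radius $n$ around $e$. The letter $C$ denotes constants that depend
only on $(\Gamma,S)$. We look again for a decomposition of $\lambda-A$ into
local squares, but we now let a semidefinite program find it. To show that a
good one exists, we truncate the Cholesky factorization of $\lambda-A$. Such
truncations are classical in spatial statistics~\cite{vecchia}. Here, they are
very accurate thanks to an estimate of Gou\"ezel~\cite{gouezel_llt}.

\subsection{The semidefinite program}

The \emph{$n$-type} of $x\in\Gamma$ is the function
$\tau_n(x):a\mapsto\abs{xa}-\abs x$ on $B_n$. Consider families $M=(M_\tau)$
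indexed by the $n$-types, where each $M_\tau$ is a positive semidefinite matrix
indexed by $B_n$, with entries at most $\abs S+1$ in absolute value. Extend
these matrices by zero, and let
\[
  E_M(y,z)=\sum_{x\in\Gamma}M_{\tau_n(x)}(x^{-1}y,x^{-1}z),\qquad
  \Phi(M)=\sup_y\sum_z\abs{A(y,z)+E_M(y,z)}.
\]
We define $\rho_n=\min_M\Phi(M)/\abs S$. The operator $E_M$ is positive
semidefinite, and the norm of a symmetric kernel is bounded by its largest
absolute row sum. Hence $\norm A\leq\Phi(M)$, that is, $\rho\leq\rho_n$.

\begin{lem}
\label{lem:types}
Every $n$-type is the $n$-type of a point of $B_{n+C}$.
\end{lem}

\begin{proof}
Let $\delta$ be such that geodesic triangles are $\delta$-thin. By Cannon's
theorem~\cite{cannon}, for a large enough integer $K>\delta+1$, the type
$\tau_K(x)$ determines the cone type $\{a:\abs{xa}=\abs x+\abs a\}$. Let
$\abs x\geq n+K$, and let $x'$ be the point at distance $n+K$ from $x$ on a
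geodesic from $e$ to $x$. If $y\in xB_n$, a geodesic from $x$ to $y$ stays at
distance at least $K$ from $x'$. So any geodesic from $e$ to $y$ meets $x'B_K$,
and
\[
  \abs y-\abs{x'}=\min_{a\in B_K}\bigl(\tau_K(x')(a)+\dist(x'a,y)\bigr).
\]
Thus $\tau_n(x)$ is determined by $\tau_K(x')$ and ${x'}^{-1}x$. There are
finitely many $K$-types, so some $x''\in B_C$ has the same $K$-type as $x'$. It
also has the same cone type, so it lies on a geodesic from $e$ to
$x''{x'}^{-1}x$. This last point has the same $n$-type as $x$.
\end{proof}

The row sum at $y$ in the definition of $\Phi$ only depends on $\tau_{2n}(y)$.
By the lemma, $\Phi$ is a maximum over $y\in B_{2n+C}$. So $\rho_n$ is the
value of a semidefinite program of size $\exp(O(n))$. This program can be
written down in time $\exp(O(n))$, using Dehn's algorithm for the word problem.

\subsection{Speed of convergence}

We need two facts on paths in the Cayley graph. First, the Green function
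$G_\lambda=(\lambda-A)^{-1}$ satisfies
$G_\lambda(x,y)\leq G_\lambda(e,e)\leq C$ for all $\lambda>\norm A$. This is a
theorem of Guivarc'h, valid in any nonamenable group
(see~\cite[Section 2.1]{gouezel_llt}). The second fact is the following.

\begin{lem}[{\cite[Lemma 2.6]{gouezel_llt}}]
\label{lem:avoid}
There are $k_0,\epsilon_0>0$ with the following property. Let $k\geq k_0$, and
let $x,y,z$ lie in this order on a geodesic, with $\dist(x,y)\geq k$ and
$\dist(y,z)\geq k$. Then the sum of $\norm A^{-\mathrm{length}}$, over the
paths from $x$ to $z$ whose interior vertices avoid the ball of radius $k$
around $y$, is at most $2^{-\exp(\epsilon_0k)}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Fix $\lambda\in(\norm A,\abs S+1]$, and let $L=\lambda-A$. All the estimates
below are uniform in $\lambda$.

\emph{Step 1: an exact sum of squares.} For a finite set $\Pi$, let $L^\Pi$ be
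the Schur complement of $L$ on $\Pi$. Its quadratic form is the minimum of
$\langle Lu,u\rangle$ given $u|_\Pi$, and its inverse is the restriction of
$G_\lambda$ to $\Pi$. In terms of paths, $\lambda\delta_{xy}-L^\Pi(x,y)$ is the
total weight of the paths of positive length from $x$ to $y$ with no interior
vertex in $\Pi$, where each interior vertex contributes a factor
$\lambda^{-1}$. In particular, $\abs{L^\Pi(x,y)}\leq\lambda$ and
$L^\Pi(x,x)\geq1/G_\lambda(e,e)\geq1/C$.

Order $\Gamma$ by word length, breaking ties on each sphere uniformly at
random. Let $\Pi_x$ be the set of points up to and including $x$. Define
$\ell_x(a)=L^{\Pi_x}(x,xa)$ if $xa\in\Pi_x$, and $\ell_x(a)=0$ otherwise.
Completing the square in $u(x)$ shows that the quadratic forms of $L^{\Pi_x}$
and $L^{\Pi_x\setminus\{x\}}$ differ by
$\bigl(\sum_a\ell_x(a)u(xa)\bigr)^2/\ell_x(e)$. For finitely supported $u$, the
sum of these differences over $x$ telescopes to $\langle Lu,u\rangle$.
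Averaging over the order, we obtain
\begin{equation}
\label{eq:cholesky}
  L(y,z)=\sum_xM_x(x^{-1}y,x^{-1}z),\qquad\text{where}\quad
  M_x(a,b)=\mathbb E\Bigl(\frac{\ell_x(a)\ell_x(b)}{\ell_x(e)}\Bigr).
\end{equation}
Each $M_x$ is positive semidefinite. Its entries are bounded by $\lambda$,
since $\ell_x(a)^2\leq\lambda\,\ell_x(e)$ by positivity of $L^{\Pi_x}$.

\emph{Step 2: decay.} Suppose that $\ell_x(a)\neq0$. Then
$\abs{xa}\leq\abs x$, while the interior vertices of the paths contributing to
$\ell_x(a)$ have word length at least $\abs x$. By hyperbolicity, a vertex $y$
in the middle of a geodesic from $x$ to $xa$ satisfies
$\abs y\leq\abs x-\abs a/2+C$. If $\abs a$ is large, these paths therefore
avoid the ball of radius $\lfloor\abs a/3\rfloor$ around $y$. By
Lemma~\ref{lem:avoid}, there is $\epsilon_1>0$ such that, for all $x$ and $a$,
\[
  \abs{\ell_x(a)}\leq\omega(a)\coloneqq C\exp(-\exp(\epsilon_1\abs a)).
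\]
Let $\theta_n=\sum_{\abs a>n}\omega(a)$.

\emph{Step 3: locality.} Assume that $\tau_n(x)=\tau_n(x')$. We can couple two
copies of the random order so that the sets $\Pi=x^{-1}\Pi_x$ and
$\Pi'={x'}^{-1}\Pi_{x'}$ have the same intersection with $B_n$. Let
$a\in B_n\cap\Pi$, and translate all paths so that they start at $e$. A path
counted in $\ell_x(a)$ but not in $\ell_{x'}(a)$ has an interior vertex in
$\Pi'\setminus\Pi$. Cut it at the first such vertex $y$, which is outside
$B_n$. The first part is counted in $\ell_{x'}(y)$, and the possible second
parts have total weight at most $\lambda G_\lambda(y,a)\leq C$. Exchanging the
roles of $x$ and $x'$, we conclude that
$\abs{\ell_x(a)-\ell_{x'}(a)}\leq C\theta_n$ for all $a\in B_n$. With the
bounds of Step 1, this gives
\[
  \abs{M_x(a,b)-M_{x'}(a,b)}\leq C\theta_n\qquad\text{for }a,b\in B_n .
\]

\emph{Step 4: truncation.} For each $n$-type $\tau$, choose a point $x$ of this
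type, and let $M_\tau$ be the restriction of $M_x$ to $B_n\times B_n$. This
defines an admissible family $M$. Let
$\Delta(a,b)=\sup_x\abs{M_x(a,b)-M_{\tau_n(x)}(a,b)}$. This is at most
$C\theta_n$ if $a,b\in B_n$, and at most $C\omega(a)\omega(b)$ otherwise.
By~\eqref{eq:cholesky}, every absolute row sum of $E_M-L$ is bounded by
$\sum_{a,b}\Delta(a,b)\leq C\abs{B_n}^2\theta_n$. Since
$A+E_M=\lambda+(E_M-L)$, we get
\[
  \abs S\rho_n\leq\Phi(M)\leq\lambda+C\abs{B_n}^2\theta_n .
\]
Letting $\lambda$ tend to $\norm A$, we obtain
$\rho_n\leq\rho+\exp(-\exp(\epsilon n))$ for any $\epsilon<\epsilon_1$ and all
large $n$.

\emph{Step 5: complexity.} To approximate $\rho$ within $2^{-k}$, it suffices
to approximate $\rho_n$ within $2^{-k-1}$, for some $n=O(\log k)$. The program
then has size polynomial in $k$. It asks for the minimum of an explicit convex
piecewise affine function over a bounded convex set. This set contains the
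Euclidean ball of radius $1$ around the family of identity matrices, and
membership in it can be tested in polynomial time. The ellipsoid
method~\cite[Chapter 4]{gls} solves such a problem to precision $2^{-k-1}$ in
time polynomial in its size and in $k$.
\end{proof}

\end{document}
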